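\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\zmod}[1]{\mathbb{Z}/#1}
\newcommand{\TC}[2]{TC^{#1,#2}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\suchthat}{\;\big|\;}

\title{A short calculation of the effective topological complexity of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B{\l}aszczyk and Kaluba that computes the effective topological complexity of $\zmod{p}$-spheres. One argument with compactly supported cohomology yields all the lower bounds, without spectral sequences, the transfer or Smith theory. The proof applies to every continuous action, so it also removes the linearity assumptions of the original theorem.
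\end{abstract}

\section{Introduction}

Farber's \textit{topological complexity} \cite{Farber} counts the continuous rules needed to steer a mechanical system between any two of its states. If a group $G$ acts on the space of states, one may regard states in the same orbit as interchangeable and let the system leap between them. The resulting count is the \textit{effective topological complexity} $\TC{G}{\infty}$ of B{\l}aszczyk and Kaluba \cite{BK}. Their principal calculation \cite[Corollary~5.10]{BK} determines it for cellular $\zmod{p}$-actions on spheres, with two of the cases restricted to linear actions.

The hard part is the lower bound. The group element that performs a leap need not depend continuously on the input, since it can change as the leap passes through a fixed point. Leaps can therefore alter a cohomology class that every element of $G$ preserves.

\begin{example}
Let $\zmod{2}$ act on $S^n$ by reflection in the equator, and let $\varphi\colon S^n\to S^n$ fold the lower hemisphere onto the upper one. The action is trivial on $\operatorname{mod}2$ cohomology. Yet the leap from $x$ to $\varphi(x)$ turns the identity into a map of degree zero.
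\end{example}

We show that folding is the only such phenomenon for $G=\zmod{p}$. Let $F$ be the fixed point set of a non-trivial action on $S^n$. If $G$ preserves some component of $S^n\setminus F$, we represent the top cohomology class with compact support in that component. The action there is free, and the difficulty disappears (Lemma~\ref{lemma:support}). If $G$ preserves no component, the sphere can be folded as above and one rule suffices (Proposition~\ref{prop:folding}). Together with two simple upper bounds, this gives
\[
\TC{\zmod{p}}{\infty}(S^n)=
\begin{cases}
1, & \text{the action is folding,}\\
3, & \text{$n$ is even and the action preserves orientation,}\\
2, & \text{otherwise.}
\end{cases}
\]
This is Theorem~\ref{thm:main}. The result of B{\l}aszczyk and Kaluba, freed from linearity, is read off from it in Corollary~\ref{cor:table}.

\section{Preliminaries}

Throughout, $n\geq 1$, groups act by homeomorphisms, and cohomology is singular with coefficients in a field $\Bbbk$. For $\alpha\in H^*(X)$ put
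\[ \bar\alpha=\alpha\times 1-1\times\alpha\in H^*(X\times X). \]

\subsection{Effective topological complexity}

We follow the conventions of \cite{BK}. The \textit{saturated diagonal} of a $G$-space $X$ is
\[ \daleth(X)=\big\{(x,gx)\suchthat x\in X,\ g\in G\big\}\subseteq X\times X, \]
and $p_1,p_2\colon\daleth(X)\to X$ are its two projections. Let $\P_k(X)$ be the space of $k$-tuples $(\gamma_1,\ldots,\gamma_k)$ of paths in $X$ with $\big(\gamma_i(1),\gamma_{i+1}(0)\big)\in\daleth(X)$ for $1\leq i<k$, and let
\[ \pi_k\colon\P_k(X)\to X\times X,\qquad \pi_k(\gamma_1,\ldots,\gamma_k)=\big(\gamma_1(0),\gamma_k(1)\big). \]
Continuous local sections of $\pi_k$ are called \textit{$(G,k)$-motion planners}. The number $\TC{G}{k}(X)$ is the smallest size of an open cover of $X\times X$ by domains of such planners. It is non-increasing in $k$, since one can append a constant path, and
\[ \TC{G}{\infty}(X)=\min_{k\geq 1}\TC{G}{k}(X). \]

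\subsection{Compact supports and degree}

Let $V$ be an open subset of a compact Hausdorff space $Y$. By excision,
\[ H^*_c(V)=\varinjlim H^*(V,V\setminus K)\cong\varinjlim H^*(Y,Y\setminus K), \]
where $K$ runs over the compact subsets of $V$. This gives the \textit{extension by zero} $\iota\colon H^*_c(V)\to H^*(Y)$. We need two standard properties.
\begin{enumerate}
\item[(C1)] A map $f\colon Y'\to Y$ of compact Hausdorff spaces induces a homomorphism $f^*\colon H^*_c(V)\to H^*_c(f^{-1}V)$, and $\iota f^*=f^*\iota$. This holds because each $f^{-1}K$ is compact.
\item[(C2)] If $V\subseteq S^n$ is open, connected and non-empty, then $\iota\colon H^n_c(V)\to H^n(S^n)$ is an isomorphism. Indeed, Poincar\'e duality \cite[Theorem~3.35]{Hatcher} identifies it with $H_0(V)\to H_0(S^n)$.
\end{enumerate}

We also use the basic facts about the degree of a map $S^n\to S^n$ \cite[Section~2.2 and Corollary~4.25]{Hatcher}. It is the sum of the local degrees over any finite fibre. It equals $0$ for a map that is not onto, and $(-1)^{n+1}$ for a map without fixed points. Maps of equal degree are homotopic.

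\subsection{Earlier calculations}

The proof in \cite{BK} obtains its lower bounds in three different ways:
\begin{itemize}
\item for orientation-preserving actions, by the transfer and the cohomology of the orbit space (Theorem~4.1 and Corollary~4.2 there);
\item for free actions, by a reduction to $k=2$ and a Serre spectral sequence (Theorem~5.1 and Lemma~5.2);
\item for the remaining involutions, by Smith theory, a Mayer--Vietoris sequence, linearisation of actions on $S^2$ and a comparison of three Serre spectral sequences (Lemmas~5.4 and~5.5).
\end{itemize}
The later accounts \cite{BEV}, \cite{CGGI}, \cite{Grant} quote the result from \cite{BK}, and we know of no other proof in the third case.

Short arguments are available for free actions, where $\daleth(X)$ is a disjoint union of graphs. See the effective zero-divisors of Cadavid-Aguilar--Gonz\'alez \cite{CG}, their treatment in \cite[Lemma~6.12]{Grant}, and the calculation for antipodal spheres by Balzer--Torres-Giese \cite[Section~5]{BT}. For non-free actions that method bounds a different invariant, introduced in \cite{CGGI}, which records the group element of each leap and can exceed $\TC{G}{\infty}$. B{\l}aszczyk--Espinosa Baro--Viruel \cite{BEV} use the equivalence $\P_2(X)\simeq\daleth(X)$ to obtain lower bounds for non-free actions at the stage $k=2$.

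We borrow several ideas from these papers. Lemma~\ref{lemma:telescope} extends the last approach to all $k$. The conclusion of Lemma~\ref{lemma:support} appears in \cite[Lemma~5.4(2)]{BK} for $\Bbbk=\zmod{2}$ and cellular involutions with $0\leq\dim F\leq n-2$, as does the decomposition of $\daleth(S^n)$ into graphs. Our planners adapt those of \cite[Theorem~8]{Farber} and \cite[Propositions~5.6, 5.7 and~5.9]{BK}, and the folding planner is an instance of the use of sections of the orbit map in \cite{BEV}. None of these results is assumed below.

\section{A lower bound for $\TC{G}{\infty}$}\label{section:lower}

A class that is unchanged by one leap is unchanged along a whole broken path. We combine this with the cup product argument of Schwarz \cite[Theorem~4]{Schwarz}.

\begin{lemma}\label{lemma:telescope}
Let $X$ be a $G$-space, and let $\alpha_1,\ldots,\alpha_\ell\in H^*(X)$ satisfy $p_1^*\alpha_j=p_2^*\alpha_j$ in $H^*\big(\daleth(X)\big)$ for all $j$. If $\bar\alpha_1\cdots\bar\alpha_\ell\neq 0$, then $\TC{G}{\infty}(X)>\ell$.
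\end{lemma}

\begin{proof}
Fix $k$, and let $u_i,v_i\colon\P_k(X)\to X$ send $(\gamma_1,\ldots,\gamma_k)$ to $\gamma_i(0)$ and $\gamma_i(1)$, respectively. The maps $u_i$ and $v_i$ are homotopic along $\gamma_i$, and $(v_i,u_{i+1})$ takes values in $\daleth(X)$. Hence
\[ u_1^*\alpha_j=v_1^*\alpha_j=u_2^*\alpha_j=\cdots=v_k^*\alpha_j, \]
that is, $\pi_k^*\bar\alpha_j=0$. So $\bar\alpha_j$ vanishes on the domain of every $(G,k)$-motion planner. If open domains $U_1,\ldots,U_\ell$ covered $X\times X$, each $\bar\alpha_j$ would lift to $H^*(X\times X,U_j)$, and their product would lift to $H^*(X\times X,U_1\cup\cdots\cup U_\ell)=0$.
\end{proof}

The next lemma is the key step. It needs no information about the points with non-trivial stabiliser.

\begin{lemma}\label{lemma:support}
Let a finite group $G$ act on $S^n$, and suppose that it acts freely on some non-empty, connected, invariant open set $V$. Then $p_1^*\alpha=p_2^*\alpha$ for every $G$-invariant class $\alpha\in H^n(S^n)$.
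\end{lemma}

\begin{proof}
By (C2), $\alpha=\iota(a)$ for a unique $a\in H^n_c(V)$. By (C1), $\iota(g^*a)=g^*\alpha=\alpha$, so $g^*a=a$ for all $g\in G$.

As $V$ is invariant, $p_1^{-1}V$ and $p_2^{-1}V$ are the same open subset $W$ of the compact space $\daleth(S^n)$. It is the union of the graphs
\[ W_g=\big\{(x,gx)\suchthat x\in V\big\},\qquad g\in G. \]
These are closed in $W$, and they are disjoint because $G$ acts freely on $V$. Thus $H^n_c(W)=\bigoplus_g H^n_c(W_g)$. On $W_g\cong V$ the classes $p_1^*a$ and $p_2^*a$ are $a$ and $g^*a$. Hence $p_1^*a=p_2^*a$, and applying $\iota$ gives $p_1^*\alpha=p_2^*\alpha$ by (C1).
\end{proof}

\begin{corollary}\label{cor:lower}
Under the assumptions of Lemma~\ref{lemma:support}, $\TC{G}{\infty}(S^n)\geq 2$. If, in addition, $n$ is even and $G$ preserves orientation, then $\TC{G}{\infty}(S^n)\geq 3$.
\end{corollary}

\begin{proof}
Let $\alpha$ generate $H^n(S^n)$. For $\Bbbk=\zmod{2}$ it is invariant, and $\bar\alpha\neq0$. Under the additional assumptions it is also invariant for $\Bbbk=\mathbb{Q}$, and $\bar\alpha^2=-2\,\alpha\times\alpha\neq0$. Now apply Lemmas~\ref{lemma:support} and~\ref{lemma:telescope}.
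\end{proof}

\section{Calculations of $\TC{G}{\infty}$}

\subsection{Motion planners on spheres}

For $y\neq -x$, write $\sigma(x,y)$ for the shortest geodesic from $x$ to $y$. For $N\in S^n$ and $x,y\neq N$, write $\sigma_N(x,y)$ for the straight segment from $x$ to $y$ in the stereographic chart $S^n\setminus\{N\}\cong\mathbb{R}^n$. Concatenation of paths is denoted by $*$.

\begin{proposition}\label{prop:upper}
For any $G$-action on $S^n$ we have $\TC{G}{\infty}(S^n)\leq 3$. If some $g\in G$ has degree $(-1)^{n+1}$, then $\TC{G}{\infty}(S^n)\leq 2$.
\end{proposition}

\begin{proof}
The domains of the planners $\sigma_N$, for any three distinct points $N$, cover $S^n\times S^n$. If $\deg g=(-1)^{n+1}$, choose a homotopy $H$ from $g$ to the antipodal map. Then
\begin{align*}
s_1(x,y)&=\big(\const_x,\ \sigma(x,y)\big) &&\text{for $y\neq -x$,}\\
s_2(x,y)&=\big(\const_x,\ H(x,\cdot)*\sigma(-x,y)\big) &&\text{for $y\neq x$}
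\end{align*}
are $(G,2)$-motion planners whose open domains cover $S^n\times S^n$.
\end{proof}

\begin{definition}
A non-trivial action of $\zmod{p}$ on $S^n$, with $p$ prime and fixed point set $F$, is \textit{folding} if no component of $S^n\setminus F$ is invariant.
\end{definition}

\begin{proposition}\label{prop:folding}
If an action of $G=\zmod{p}$ on $S^n$ is folding, then $\TC{G}{\infty}(S^n)=1$. Moreover, $p=2$ and the action reverses orientation.
\end{proposition}

\begin{proof}
Since $p$ is prime, $G$ permutes the components of $S^n\setminus F$ freely. Pick one component from each orbit and let $A$ be their union. The non-empty open sets $gA$, $g\in G$, partition $S^n\setminus F$, so the sets $gA\cup F$ form a finite closed cover of $S^n$. The formulas
\[ \varphi(x)=g^{-1}x\quad\text{for $x\in gA\cup F$} \]
agree on $F$. They therefore define a continuous map $\varphi\colon S^n\to S^n$ with $\varphi(x)\in Gx$. Its image $A\cup F$ misses some point $N$, and
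\[ s(x,y)=\big(\const_x,\ \sigma_N(\varphi(x),\varphi(y)),\ \const_y\big) \]
is a $(G,3)$-motion planner on all of $S^n\times S^n$.

The fibre of $\varphi$ over a point $x\in A$ is the free orbit $Gx$, and $\varphi=g^{-1}$ near $gx$. Hence $0=\deg\varphi=\sum_{g\in G}\deg g^{-1}$. So the homomorphism $\deg\colon G\to\{\pm1\}$ is onto, which forces $p=2$.
\end{proof}

\subsection{Effective topological complexity of $\zmod{p}$-spheres}

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $\zmod{p}$ act non-trivially on $S^n$. Then
\[
\TC{\zmod{p}}{\infty}(S^n)=
\begin{cases}
1, & \textnormal{the action is folding,}\\
3, & \textnormal{$n$ is even and the action preserves orientation,}\\
2, & \textnormal{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:folding} settles the first case and shows that it is disjoint from the second. If the action is not folding, some component $V$ of $S^n\setminus F$ is invariant. The action on $V$ is free because $p$ is prime, so Corollary~\ref{cor:lower} gives the lower bounds. Proposition~\ref{prop:upper} gives the upper bounds: in the third case, take $g$ to be the identity if $n$ is odd, and an orientation-reversing element if $n$ is even.
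\end{proof}

It remains to translate this into the language of \cite{BK}. There the action is \textit{cellular}, meaning that $S^n$ is a $\zmod{p}$-CW complex, and the cases are listed by the dimension $r$ of the subcomplex $F$, with $r=-1$ if $F$ is empty. Recall Alexander duality \cite[Section~3.3]{Hatcher}: for a non-empty proper subcomplex $K\subset S^n$,
\[ \widetilde H_i(S^n\setminus K)\cong\widetilde H^{n-i-1}(K),\qquad\text{and in particular } H^n(K)=0. \]

\begin{lemma}\label{lemma:dimension}
A non-trivial cellular $\zmod{p}$-action on $S^n$ has $r\leq n-1$. It is folding if and only if $r=n-1$.
\end{lemma}

\begin{proof}
If $r\leq n-2$, then $S^n\setminus F$ is connected by Alexander duality, so the action is not folding. A linear action with $r=n-1$ swaps two hemispheres, so it is folding.

For the remaining actions we use Smith's theorem: the fixed point set of a $\zmod{p}$-action on $\mathbb{R}^n$ has the $\operatorname{mod}p$ \v{C}ech cohomology of a point \cite[Chapter~III, Section~7]{Bredon}. Take $\Bbbk=\zmod{p}$ and a point $x$ in an open $r$-cell of $F$. The space $F\setminus\{x\}$ is locally contractible, and it is the fixed point set in $S^n\setminus\{x\}\cong\mathbb{R}^n$. So it is acyclic, and
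\[ \widetilde H^r(F)\cong H^r\big(F,F\setminus\{x\}\big)\cong\zmod{p}. \]
By Alexander duality, $r=n$ is impossible, and $r=n-1$ implies that $S^n\setminus F$ is disconnected. In the latter case, suppose that a component $V$ is invariant. By a standard device, we keep the action on $V$ and make it trivial elsewhere. The new action is continuous since $\partial V\subseteq F$, and cellular since $V$ is a union of open cells. It is non-trivial, but it fixes a non-empty open set, so its fixed point set has dimension $n$. We have just excluded this.
\end{proof}

The following is \cite[Corollary~5.10]{BK} with the linearity assumptions removed.

\begin{corollary}\label{cor:table}
Consider a cellular $\zmod{p}$-action on $S^n$ whose fixed point set has dimension $r$, where $p$ is prime and $-1\leq r\leq n-1$.
\begin{itemize}
\item For $p>2$, the value of $\TC{\zmod{p}}{\infty}(S^n)$ is $2$ if $n$ is odd and $3$ if $n$ is even, the same as that of $TC(S^n)$.
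\item For $p=2$, the value is given by the table below.
\begin{center}
\upshape
\begin{tabular}{@{}lcc@{}}\toprule
& \multicolumn{2}{c}{\textsc{Orientation}}\\
& preserved & reversed\\ \midrule
$r=-1$ & $2$ & $2$\\
$0\leq r\leq n-2$, $n$ odd & $2$ & $2$\\
$0\leq r\leq n-2$, $n$ even & $3$ & $2$\\
$r=n-1$ & does not occur & $1$\\ \bottomrule
\end{tabular}
\end{center}
\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lemma:dimension}. For $p>2$ the action preserves orientation, so it is not folding. The value of $TC(S^n)$ is given by Corollary~\ref{cor:lower} and Proposition~\ref{prop:upper} for the trivial group. A free involution has degree $(-1)^{n+1}$, so the value $3$ does not arise in the first row. The last row is Proposition~\ref{prop:folding}.
\end{proof}

In \cite{BK} the last two entries of the right-hand column are obtained for linear actions only. All the values computed there follow from Theorem~\ref{thm:main} and the first paragraph of the proof of Lemma~\ref{lemma:dimension}. Smith's theorem is needed in the table only for non-linear actions with $r=n-1$.

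\section{Closing comments}

\subsection{Other finite groups}

Let any finite group $G$ act faithfully and cellularly on $S^n$. If a subgroup of prime order acts by folding, its planner shows that $\TC{G}{\infty}(S^n)=1$. Otherwise, by Lemma~\ref{lemma:dimension}, the points with non-trivial stabiliser form a subcomplex of dimension at most $n-2$. Its complement is connected and can serve as $V$ in Corollary~\ref{cor:lower}. With Proposition~\ref{prop:upper}, this gives $\TC{G}{\infty}(S^n)=3$ if $n$ is even and $G$ preserves orientation, and $\TC{G}{\infty}(S^n)=2$ if not.

\subsection{The bound in terms of the orbit space}

The general lower bound \cite[Theorem~4.1]{BK} was not needed above, but it also follows from Lemma~\ref{lemma:telescope}. Let $G$ be finite, $X$ a $G$-CW complex, and $|G|$ invertible in $\Bbbk$. Let $I$ be the kernel of the cup product
\[ H^*(X/G)\otimes H^*(X/G)\to H^*(X/G). \]
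The bound states that $I^\ell\neq0$ implies $\TC{G}{\infty}(X)>\ell$.

The ideal $I$ is generated by the elements $\beta\otimes1-1\otimes\beta$, because $\sum a_ib_i=0$ implies $\sum a_i\otimes b_i=-\sum(a_i\otimes1)(b_i\otimes1-1\otimes b_i)$. So some product $\prod_{j=1}^{\ell}(\beta_j\otimes1-1\otimes\beta_j)$ is non-zero. Put $\alpha_j=q^*\beta_j$, where $q\colon X\to X/G$ is the orbit map. As in \cite{BK}, the transfer shows that $q^*$ is injective \cite[Chapter~III, Section~2]{Bredon}. The cross product over a field is injective as well, so $\bar\alpha_1\cdots\bar\alpha_\ell\neq0$. Since $qp_1=qp_2$, Lemma~\ref{lemma:telescope} applies.

\end{document}
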